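# Number and Depth of Funnels on the Potential Energy Surfaces of Large Lennard-Jones Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the complete disconnectivity graph of the $N$-atom Lennard-Jones cluster that hold for every $N$. For any barrier height $D$ above an absolute constant, there are at most $\exp(CN/\sqrt D)$ funnels of depth $D$, and each ends within $CN/\sqrt D$ of the global minimum energy. Coarse-graining by barrier height therefore leaves a subexponential number of branches whenever the threshold grows with $N$, however slowly. The same bounds hold on the transformed surface used in basin-hopping. We also show that every sufficiently deep local minimum has a minimal interatomic distance bounded below independently of $N$. The proofs use the untruncated 12-6 potential in three dimensions and assume nothing about the structure of the global minimum.

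## I. Introduction

Whether a cluster relaxes easily depends on how its potential energy surface (PES) divides into funnels. How many funnels can a large cluster have? How far above the global minimum can a deep funnel end? How much simpler does the surface become if small barriers are ignored?

Stillinger and Weber [1] described a PES through its local minima, and disconnectivity graphs [2] arrange these minima by the energies at which they become mutually accessible. Doye, Miller and Wales [3] computed such graphs for six Lennard-Jones (LJ) clusters of 13 to 75 atoms, finding both single and double funnels. The number of minima is expected to grow exponentially [4], so a sampled graph covers a shrinking part of the surface. Grouping minima into monotonic sequence basins simplified their graphs, but they noted that incomplete sampling still prevented a global picture. Another option is to remove short branches, as in topological persistence [5].

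In glass theory, nucleation arguments suggest that very stable states lie near the ground-state energy density [6], and that the entropy of metastable states vanishes as their lifetime diverges [7]. These arguments are heuristic. Rigorous results exist on lattices. Newman and Stein [8] proved that disordered spin models have exponentially many states stable against any fixed number of flips. Bravyi and Terhal [9] bounded the barriers of local codes. The closest precedent for our count is the argument of Bravyi, Poulin and Terhal [10] that a word of a local classical code is determined by its values on a grid of walls. In a cluster, however, coordinates are continuous, forces have infinite range, and neither the shape nor the density is given. The bounds on interatomic distances in Refs. [11,12] concern global minima only.

In this paper we overcome these difficulties and bound the graph at every size. Section II supplies the low-barrier pathways that we need. Sections III A and III B describe the bottoms of deep funnels, Section III C counts them, and Section III D treats the basin-hopping transformation [13].

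## II. Methods

We take the pair well depth and the equilibrium pair separation as units, so that
$$E(X)=\sum_{i<j}v(r_{ij}),\qquad v(r)=r^{-12}-2r^{-6}.\tag{1}$$
A configuration $X$ consists of $N$ distinct labelled points of $\mathbb R^3$. We write $E_N=\inf E$, with $E_0=E_1=0$.

A *superbasin* at level $t$ is a connected component of the open set $\{E<t\}$. We call $X$ a *$D$-bottom* if it minimizes $E$ on its superbasin at level $E(X)+D$, and we call that superbasin a *$D$-funnel*. Thus a $D$-bottom is a local minimum from which every path to lower energy climbs by at least $D$.

Let $\Omega_N(D)$ be the number of $D$-funnels. This is the number of branches left in the disconnectivity graph when side branches shorter than $D$ are removed. Two $D$-bottoms $X,Y$ have the same funnel if they are joined by a path on which
$$E<\max\{E(X),E(Y)\}+D.\tag{2}$$
Indeed, the funnel of the higher one contains the other, which forces their energies to be equal.

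The letters $C,c$ denote positive constants, independent of $N$ and $D$, whose values may change. A set $A$ is *$\delta$-separated*, with $\delta\le1$, if its mutual distances are at least $\delta$. It then has at most $(1+2r/\delta)^3$ points in any ball of radius $r$. Summing over dyadic shells gives, for any point $y$, any $p>3$ and any $s\ge\delta/3$,
$$\sum_{x\in A,\ |x-y|\ge s}|x-y|^{-p}\le C_p\delta^{-3}s^{3-p},\qquad \sum_{x\in A}(1+|x-y|)^{-p}\le C_p\delta^{-3}.\tag{3}$$
For disjoint sets $A,B$, let $I(A,B)$ and $J(A,B)$ be the sums of $v$ and of $|v|$ over pairs with one atom in each.

**Lemma 1.** *The energy attains its infimum on every superbasin, including the whole space $(t=\infty)$.*

*Proof.* Take a minimizing sequence, with limiting energy $m<t$. Since $v\ge-1$, its pair distances are bounded below. Along a subsequence, the atoms split into groups that converge after translation and recede from one another. If there is one group, its limit is the required minimizer.

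Otherwise the internal energies of the groups have a sum tending to $m$. Late in the sequence, enclose the groups in disjoint balls of fixed radius with a margin of one unit. Translate the balls, keeping them disjoint, to fixed positions. All interactions between groups stay negative, so this path lies in the superbasin. The final energies tend to a limit below $m$, a contradiction. ∎

**Lemma 2.** *A local minimum has diameter at most $2N$. For $1\le s\le24N$, it is covered by at most $24N/s$ balls of radius $s$.*

*Proof.* The Laplacian of $v$ is $132r^{-14}-60r^{-8}$, which is negative for $r>2$. If the atoms split into two groups more than 2 apart, the energy would have negative Laplacian with respect to translation of one group. This is impossible at a minimum. Hence the atoms are connected by steps of length at most 2.

Take a maximal subset with mutual distances at least $s$. The balls of radius $s$ about its points cover the cluster. If it has more than one point, the disjoint open balls of radius $s/2$ each contain at least $s/4$ atoms. Its size is therefore at most $\max\{1,4N/s\}$. ∎

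In the next three lemmas the constants depend on $\delta$.

**Lemma 3.** *Two $\delta$-separated configurations that differ in the position of one atom, or by a permutation of labels, are joined by a path on which the energy changes by at most $C$.*

*Proof.* Move the atom along a straight line, making detours over the disjoint spheres of radius $\delta/3$ about the other atoms. Its interaction energy is bounded by (3). A transposition takes three such moves, using a distant parking place, and restores the original energy. Any permutation is a succession of transpositions. ∎

The next lemma is a geometric separator argument of a standard kind [14].

**Lemma 4.** *A $\delta$-separated set of $m$ atoms can be listed so that:*

*(i) $J(A,B)\le Cm^{2/3}$ whenever $A$ is an initial segment and $B$ is the rest;*

*(ii) if the list is cut after positions $n,2n,\dots$, the sum of $|v|$ over pairs in different pieces is at most $Cmn^{-1/3}$.*

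*Proof.* We first split the set, if $m\ge2$, into two parts of size at most $11m/12$ with $J\le Cm^{2/3}$. For bounded $m$, any nearly equal split works.

For large $m$, put $p=\lceil m/12\rceil$. On each axis take the interval between the $p$th smallest and $p$th largest coordinates. The product of these intervals contains at least $m/2$ atoms, so one interval has length at least $cm^{1/3}$. Cut by a perpendicular plane at a uniformly chosen point of that interval. Almost surely each side has at least $p$ atoms. By (3), an atom at distance $t$ from the plane contributes at most $C(1+t)^{-3}$ to $J$. The mean of $J$ is thus at most $Cm^{2/3}$.

Repeat the splitting down to single atoms, and list the leaves of the resulting binary tree in order. Charge each pair to the node at which it is split. The nodes that straddle a given cut of the list form a chain of geometrically decreasing sizes, which proves (i).

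For (ii), nodes of size at most $n$ similarly contribute at most $Cn^{2/3}$ per cut. A node of size $m'>n$ contributes at most $Cm'^{-1/3}$ per atom, and these amounts sum to at most $Cn^{-1/3}$ over the ancestors of any atom. ∎

**Lemma 5.** *Let the disjoint union $A\cup Z$ be $\delta$-separated, and let $B$ be $\delta$-separated with $|B|=|A|=n$. For any sufficiently distant translate $B^*$ of $B$, there is a path from $A\cup Z$ to $B^*\cup Z$ on which*
$$E\le\max\{E(A\cup Z),\,E(B)+E(Z)\}+Cn^{2/3}.$$

*Proof.* Take $B^*$ more than one unit from $A\cup Z$, with $J(B^*,A\cup Z)\le1$. List $A=\{x_i\}$ and $B^*=\{y_i\}$ as in Lemma 4, and put
$$g_i=\tfrac12I(y_i,B^*\setminus y_i)-\tfrac12I(x_i,A\setminus x_i)-I(x_i,Z).$$
Suppose that $x_i$ is replaced by $y_i$ for all $i$ in a cyclic interval of indices. The energy changes by the sum of the corresponding $g_i$, up to an error $Cn^{2/3}$, because each list is cut in at most two places.

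Let $G_j=g_1+\dots+g_j$ for $0\le j\le n$, so that $G_n=E(B)+E(Z)-E(A\cup Z)$. As in the classical cycle lemma [15], choose $j^*$ to maximize $G_j$. Move the atoms by Lemma 3 in the order $j^*+1,\dots,n,1,\dots,j^*$. Each partial sum is either $G_j-G_{j^*}\le0$ or $G_n-G_{j^*}+G_j\le G_n$. ∎

## III. Results

**Theorem.** *There are absolute constants $a,D_0,C>0$ such that, for all $N\ge2$ and $D\ge D_0$:*

*(a) every $D$-bottom is $a$-separated;*

*(b) every $D$-bottom $X$ satisfies $E(X)\le E_N+CN/\sqrt D$;*

*(c) $\Omega_N(D)\le\exp(CN/\sqrt D)$.*

Part (c) is the main result. It holds for labelled atoms, with no factor $N!$, and does not require the minima to be nondegenerate or finite in number. We prove the parts in order, increasing $D_0$ when necessary.

### A. Interatomic distances in deep minima

At a global minimum no atom has positive interaction energy, since it could be placed at infinity. For a $D$-bottom this argument needs an escape route of bounded height, and an atom in a compressed core need not have one. We therefore remove an outermost compressed atom, using mechanical stability to control its surroundings.

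Let $X$ be a local minimum and let $0<a<1/2$. Put
$$\delta_i=\min\{1/2,\ \min_{j\ne i}r_{ij}\},$$
and suppose that some $\delta_i<a$. Among these atoms choose one with the largest $z$ coordinate, call it atom 0, and place it at the origin. Every atom with $z_i>0$ then has $\delta_i\ge a$.

For $0<\kappa\le1$ define
$$\rho_i=1+|z_i|+\kappa\sqrt{x_i^2+y_i^2},\qquad \omega_i=\rho_i^{-4},$$
$$S=\sum_i\omega_i\delta_i^{-12},\qquad S'=\sum_i\omega_i\delta_i^{-3}.$$
Our first aim is to show that $S\le Ca^{-15}$. Until $a$ and $\kappa$ are fixed, constants are independent of them unless marked.

Call a pair *short* if $r_{ij}\le1/2$. Since $|\rho_i-\rho_j|\le\sqrt2\,r_{ij}$, the two weights in a short pair differ by a factor of at most 16. Set $c_{ij}=(z_i-z_j)/r_{ij}$ and
$$P=\sum_{\rm short}(\omega_i+\omega_j)r_{ij}^{-12},\qquad P_z=\sum_{\rm short}(\omega_i+\omega_j)r_{ij}^{-12}c_{ij}^2,$$
$$T=\sum_{i<j}(\omega_i+\omega_j)(1+r_{ij})^{-6}.$$
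Let $U$ be the part of $P$ with $r_{ij}\ge a$.

*Packing.* Charge each pair to an atom $i$ of the pair with the smaller value of $\delta$. The atoms with $\delta_j\ge\delta_i$ form a $\delta_i$-separated set, so (3) gives
$$P\le CS,\qquad U\le Ca^{-9}S',\qquad T\le C_\kappa S'.\tag{4}$$
For the last bound, split the partners $j$ into two classes. If $\rho_j\ge\rho_i/2$, then $\omega_j\le16\omega_i$ and (3) applies directly. Otherwise $r_{ij}\ge c\rho_i$, so $(1+r_{ij})^{-6}\le C\omega_i$, while the sum of $\omega_j$ over the partners is at most $C_\kappa\delta_i^{-3}$.

*Stability.* At a minimum,
$$0\le\frac{\partial^2E}{\partial z_i^2}=\sum_{j\ne i}\Big[\Big(v''-\frac{v'}{r}\Big)c_{ij}^2+\frac{v'}r\Big]_{r=r_{ij}}.$$
A short pair contributes at most $r^{-14}(168c_{ij}^2-11)$, and any other pair at most $C(1+r)^{-6}$. If $\delta_i<1/2$, retain only the nearest neighbour among the negative terms and multiply by $\delta_i^2\le r_{ij}^2$. This gives
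$$\delta_i^{-12}\le C\sum_{j:\ \rm short}r_{ij}^{-12}c_{ij}^2+C\sum_{j\ne i}(1+r_{ij})^{-6}.$$
If $\delta_i=1/2$, then $\delta_i^{-12}=2^9\delta_i^{-3}$. Summing with the weights $\omega_i$, we obtain
$$S\le C(P_z+T+S').\tag{5}$$

*Force balance.* The first variation of $E$ vanishes when each atom is displaced vertically by $\rho_i^{-3}$. Put $f(r)=-rv'(r)$. By the mean value theorem,
$$\sum_{i<j}\theta_{ij}\,f(r_{ij})\,c_{ij}\,\frac{\rho_j-\rho_i}{r_{ij}}=0,$$
with $\theta_{ij}$ between $\omega_i$ and $\omega_j$.

The pairs with $r_{ij}\ge a$ contribute at most $C(U+T)$ in absolute value. If $r_{ij}<a$, both atoms have $z\le0$, so $(\rho_j-\rho_i)/r_{ij}$ differs from $c_{ij}$ by at most $\kappa$. For these pairs $11r^{-12}\le f(r)\le12r^{-12}$, and the summand is at least $\theta_{ij}f(r_{ij})(c_{ij}^2-\kappa)$. Hence
$$P_z\le C\kappa P+C(U+T).\tag{6}$$

Equations (4)–(6) give $S\le C\kappa S+C_\kappa a^{-9}S'$. We fix $\kappa$ small enough to absorb the first term, so that $S\le Ca^{-9}S'$. Dividing the atoms according to whether $\delta_i<\eta$ and using (3), we have $S'\le\eta^9S+C\eta^{-6}$. Taking $\eta$ to be a small constant multiple of $a$ yields
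$$S\le Ca^{-15},\qquad \sum_i\omega_i\le a^{12}S+Ca^{-3}\le Ca^{-3}.\tag{7}$$

*Escape.* We have $v(r)\ge-C(1+r)^{-4}$ for all $r$. By (7), the interaction energy of atom 0 is therefore at least $v(a)-Ca^{-3}$. Fix $a$ so small that this is positive.

Any atom within distance 2 of the positive $z$ axis either has $z>0$ or lies within distance 2 of the origin. By (7), all such atoms have $\delta_i\ge a'$ for an absolute constant $0<a'\le a$. Move atom 0 up the axis, making detours over the spheres of radius $a'/3$ about the others. Its interaction with them is bounded by (3). All remaining atoms stay more than one unit away and contribute negatively.

Far up the axis the interaction energy of atom 0 is negative. The path therefore ends below $E(X)$ and rises by at most an absolute constant. If $D_0$ exceeds this constant, $X$ is not a $D$-bottom. This proves (a). ∎

From now on we use Lemmas 3–5 with $\delta=a/2$.

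### B. The shape of the disconnectivity graph

Let $X$ be a $D$-bottom. Take $n=\lfloor cD^{3/2}\rfloor\ge1$, with $c$ so small that the term $Cn^{2/3}$ in Lemma 5 is less than $D$. Every subset $A\subset X$ of $m\le n$ atoms satisfies
$$E(A)+I(A,X\setminus A)\le E_m.\tag{8}$$
Otherwise, let $B$ be an $m$-atom global minimum, which is $a$-separated by (a). Lemma 5 would replace $A$ by a distant copy of $B$ and lower the energy, along a path that rises by less than $D$.

Write $N=pn+r$ with $0\le r<n$. Partition $X$ by Lemma 4(ii) and sum (8) over the pieces:
$$E(X)\le pE_n+E_r+CNn^{-1/3}.$$
Partitioning an $N$-atom global minimum in the same way gives
$$E_N\ge pE_n+E_r-CNn^{-1/3}.$$
Subtraction proves (b). ∎

Part (b) makes precise a sense in which the whole surface is a funnel. Given any configuration $X$, the lowest point of its superbasin at level $E(X)+D$ exists by Lemma 1 and is a $D$-bottom. Hence, for $0<\eta\le1$, every configuration can reach an energy at most $E_N+\eta N$ by a path that rises by less than $C/\eta^2$, whatever the size of the cluster.

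### C. Coarse-graining by barrier height

We attach a short record to each $D$-bottom and show that the record determines the funnel. Approximate positions on a single grid of walls would not suffice, because the small mismatches add up along a large interface. We therefore use nested grids, with greater precision on the walls of larger boxes. The random shift of the grids is borrowed from geometric approximation algorithms [16], and the coarser description of distant atoms from tree codes [17].

*Boxes.* Let $\ell\ge1$ be a power of two, to be chosen of order $\sqrt D$. No constant below depends on $\ell$. The *level-$k$ boxes* are the half-open cubes of the grid with spacing $L_k=2^k\ell$. Let $K\ge1$ be the least integer with $L_K\ge12N$, and call $[0,L_K)^3$ the *root*.

Translate a $D$-bottom $X$ so that its first atom lies in $[L_K/4,3L_K/4)^3$. This does not change its funnel. By Lemma 2, every atom then lies in the root, at distance at least $N$ from its boundary.

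For a box $Q$, write $X_Q=X\cap Q$, let $t(x)$ be the distance from $x\in Q$ to $\partial Q$, and put
$$W(Q)=\sum_{x\in X_Q}(1+t(x))^{-3}.$$
By (a), each layer $j\le t<j+1$ of a level-$k$ box contains at most $CL_k^2$ atoms. We can thus fix $C_0\ge1$ so that every level-0 box satisfies
$$|X_Q|\le C_0\ell^3,\qquad W(Q)\le C_0\ell^2.\tag{9}$$
Call a box of any level *light* if it satisfies (9), and *heavy* otherwise. Starting from the root, divide every heavy box into its eight children. This produces a tree whose leaves are light and partition the root.

*Records.* Fix a power of two $h$ with $\sqrt3\,h\le a/4$. At level $k<K$ put $q=2^{\lceil3k/10\rceil}\le L_k$. In each level-$k$ box we use two kinds of cell:

- a *fine cell* is a cube of the grid with spacing $hq^{-8}$ that meets $\{t\le q^3\}$;
- a *coarse cell* is a cube of the grid with spacing $q$ that meets $\{t\le q^4\}$.

The *record* of $X$ consists of the tree, the number of atoms in each of its boxes, and the number of atoms in every cell of each non-root box of the tree.

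**Lemma 6.** *Every $D$-bottom has a translate whose record belongs to a fixed set of at most $\exp(CN/\ell)$ records.*

*Proof.* If $N\le C_0\ell^3$, the root is light and there is only one record. Otherwise $L_K\le24N$.

Place the first atom uniformly in the allowed cube. Each atom is then uniform modulo every grid of level $k<K$. Let $n_k$ be the number of occupied cells in all level-$k$ boxes, and let $W_k$ be the sum of $W(Q)$ over these boxes. The mean of $W_k$ is at most $CN/L_k$. The mean number of atoms in fine cells is at most $CNq^3/L_k$.

For the coarse cells, use Lemma 2 to cover $X$ by at most $CN/q$ balls of radius $q$ that move with it. Each meets a bounded number of coarse cells, and meets one only if its centre is within $Cq^4$ of a level-$k$ wall. This has probability at most $Cq^4/L_k$. Consequently
$$\langle n_k+W_k\rangle\le CNq^3/L_k\le C(N/\ell)2^{-k/10}.$$
Multiply by $2^{k/20}$ and sum over $k$. It follows that some translate satisfies
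$$n_k+W_k\le s_k:=C_1(N/\ell)2^{-k/20}\qquad\text{for all }k<K.\tag{10}$$
We count the records of such translates.

By (9) and (10), each level has at most $CN/\ell^3$ heavy boxes. This includes the root level, since $N>C_0\ell^3$. By Lemma 2, level $k$ also has at most $CN/L_k$ occupied boxes. Taking the geometric mean, it has at most $CN\ell^{-2}2^{-k/2}$ heavy boxes.

For each heavy box we specify the populations of its children and which children are heavy, in at most $(CL_k^3)^8$ ways. The logarithm of the number of trees with populations is therefore at most
$$\sum_kCN\ell^{-2}2^{-k/2}\log(2L_k)\le CN/\ell.$$

Now fix the tree. It has at most $CN/\ell^3$ boxes at level $k$. Each has at most $CL_k^2q^{27}$ cells, and each cell holds at most $Cq^3$ atoms. There are thus at most $M_k=C(N/\ell)2^{11k}$ possible pairs of a cell and a positive population, and we may take $M_k\ge s_k$. By (10), the record selects at most $s_k$ of them. This can be done in at most $(eM_k/s_k)^{s_k}$ ways, a bound valid for all real $0<s_k\le M_k$. Finally,
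$$\sum_ks_k\log(eM_k/s_k)\le\frac{CN}{\ell}\sum_k(k+1)2^{-k/20}\le\frac{CN}\ell.\qquad∎$$

Let $X$ and $Y$ now be $D$-bottoms with the same record. A *hybrid* is obtained by choosing either $X_Q$ or $Y_Q$ in each leaf $Q$. It has $N$ atoms.

Every hybrid is $a/2$-separated. To see this, suppose that $x\in X_Q$ and $y\in Y\setminus Q$ are less than $a/2$ apart. Then $x$ lies in a fine cell of $Q$. That cell contains an atom $y'\in Y_Q$ with $|x-y'|\le a/4$, so $|y-y'|<a$, contradicting (a).

An *exterior* of a box $Q$ of the tree is the part of a hybrid outside $Q$.

**Lemma 7.** *If $Q$ is a box of the tree at level $k<K$ and $Z$ is an exterior of $Q$, then*
$$|I(X_Q,Z)-I(Y_Q,Z)|\le\gamma_k:=C_2\ell^2\,2^{-2k/5}.$$

*Proof.* Put $\phi(x)=I(x,Z)$. At points of $Q$ at least $a/4$ from $Z$, (3) gives
$$|\phi|\le C(1+t)^{-3},\qquad|\nabla\phi|\le C(1+t)^{-4}.$$
Pair the atoms of $X$ and $Y$ within each fine cell. The unpaired atoms have $t>q^3$. A coarse cell is a union of cubes of the fine grid, so it contains equally many unpaired atoms of $X$ and $Y$. Pair these too. The atoms still unpaired have $t>q^4$.

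The function $t$ is concave on $Q$, so along the segment joining a pair it is at least its smaller endpoint value. Every such segment stays at least $a/4$ from $Z$: fine segments have length at most $a/4$, and coarse segments have $t>1$.

Apply the gradient bound to the pairs and the bound on $|\phi|$ to the remaining atoms. Summing over layers bounds the difference by
$$CL_k^2\big[q^{-8}+q\,(q^3)^{-3}+(q^4)^{-2}\big]\le C\ell^2\,4^k\,2^{-12k/5}.\qquad∎$$

**Lemma 8.** *There is an absolute constant $C_4$ such that, if $C_4\ell^2<D$, then $X$ and $Y$ have the same funnel.*

*Proof.* With $C_3$ a large constant, put
$$b_k=C_3\ell^2+16\sum_{j<k}\gamma_j\le C_4\ell^2.$$
We prove the following claim by induction from the leaves. *For every level-$k$ box $Q$ of the tree and every exterior $Z$, the sets $X_Q\cup Z$ and $Y_Q\cup Z$ are joined by a path that exceeds the higher of their energies by at most $b_k$.*

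Suppose that $Q$ is a leaf. It is light for both $X$ and $Y$, so it holds at most $C_0\ell^3$ atoms and $J(Y_Q,Z)\le C\ell^2$. Apply Lemma 5 with $B=Y_Q$, once for $A=X_Q$ and once for $A=Y_Q$, using the same distant translate. Joining the two paths proves the claim if $C_3$ is large enough.

Next suppose that the claim holds for a non-root box $Q$ at level $k$, and put $d=E(Y_Q)-E(X_Q)$. By Lemma 7, replacing $X_Q$ by $Y_Q$ changes the total energy by an amount within $\gamma_k$ of $d$, whatever the exterior. If $d<-\gamma_k$, this replacement lowers the energy of $X$ itself, along a path that rises by at most $b_k<D$. That is impossible for a $D$-bottom. If $d>\gamma_k$, the reverse replacement in $Y$ gives the same contradiction. Hence $|d|\le\gamma_k$, and
$$|E(Y_Q\cup Z)-E(X_Q\cup Z)|\le2\gamma_k\qquad\text{for every exterior }Z.\tag{11}$$

Finally, let $Q$ be heavy at level $k+1$, and convert its eight children in turn. By (11), each intermediate hybrid has energy within $16\gamma_k$ of the starting value. The connecting paths add at most $b_k$. Since $b_{k+1}=b_k+16\gamma_k$, the claim follows.

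At the root we obtain a path satisfying (2) from $X$ to a relabelling of $Y$. Lemma 3 corrects the labels at a cost less than $D_0$. ∎

Choose $\ell$ to be the largest power of two with $C_4\ell^2<D$. For $D_0>C_4$ we have $\ell\ge1$ and $\ell\ge c\sqrt D$. Lemmas 6 and 8 then give
$$\Omega_N(D)\le\exp(CN/\ell)\le\exp(CN/\sqrt D),$$
which proves (c). ∎

By Lemma 1, any superbasin that extends at least $D$ below its level contains a $D$-funnel. Part (c) therefore also bounds the number of such nodes at each level of the graph. For $D=N^\alpha$ the bound is $\exp(CN^{1-\alpha/2})$. Once $D$ exceeds a constant multiple of $N^{2/3}$, there is only one record and hence only one funnel.

The exponent $1/2$ cannot be improved using locality alone. Lin, Wills and Hsieh [18] give three-dimensional local classical codes on $n$ bits whose dimension and energy barrier are both at least of order $n^{2/3}$. Stacking copies with $n$ of order $D^{3/2}$ gives a spin model on $N$ sites with $\exp(cN/\sqrt D)$ ground states separated by barriers $D$. We do not claim that LJ clusters attain this rate.

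### D. The transformed PES

Basin-hopping [13] replaces $E$ by $\tilde E(X)=E(\mu(X))$. Here the quench $\mu$ sends each configuration to a local minimum of no higher energy and fixes every local minimum. Doye, Miller and Wales [3] found that this transformation removes barriers within a funnel but largely preserves the interfunnel barriers of the 38- and 75-atom clusters. Our theorem limits how many deep funnels can survive at any size.

Call a local minimum $X$ a *transformed $D$-bottom* if no path from $X$ with $\tilde E<E(X)+D$ reaches a lower value of $\tilde E$. Identify two transformed $D$-bottoms if such a path joins them.

Since $\tilde E\le E$, a path allowed on the original surface is allowed on the transformed one. If it ends with $E<E(X)$, it also ends with $\tilde E<E(X)$. Every transformed $D$-bottom is therefore a $D$-bottom, and two that share a $D$-funnel are identified. All three parts of the theorem thus hold on the transformed surface, with the same constants, for every choice of quench.

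## IV. Conclusions

We have obtained size-independent restrictions on the whole disconnectivity graph of an LJ cluster. For funnels of depth $D$, both the excess energy per atom and the configurational entropy per atom, $N^{-1}\log\Omega_N(D)$, are at most $C/\sqrt D$. In particular, pruning at any threshold that diverges with $N$ leaves $e^{o(N)}$ branches, all ending within $o(N)$ of the global minimum energy. This proves a quantitative form, for potential energy barriers, of the expectation that arbitrarily stable states cannot be exponentially numerous.

We have not evaluated the constants, so the theorem does not replace numerical graphs at the sizes studied in Ref. [3]. Our bounds are also one-sided. We do not show that the deepest secondary funnel grows without limit as $N$ increases, and the true decay of the funnel entropy for this potential remains to be determined.
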